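\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\title[The $\pm J$ model with large flipping sets]{The $\pm J$ stochastic Ising model with large flipping sets is of mixed type in every dimension $d\ge2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $\pm J$ spin glass on a periodic graph in $\R^d$, under the dynamics in which connected sets of at most $k$ spins flip together and the temperature is zero or vanishes quickly. For every connected periodic graph with $d\ge2$ and every sufficiently large $k$, we prove that the model is of type $\M$: a positive fraction of the spins flips finitely many times, and a positive fraction flips forever. This identifies the type on the cubic lattices of dimension $d\ge3$ for all but finitely many $k$. The proof constructs a finite pattern of interactions which aligns a prescribed set of spins in every locally optimal configuration. The same pattern gives rigid bonds and positive ground state entropy on all these graphs. Small values of $k$, in particular $k=1$, are not covered.
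\end{abstract}

\maketitle

\section{Introduction}

We consider the long-time behaviour of an Ising spin glass after a quench. The spins sit on the vertices of a connected periodic graph $G=(V,E)$ in $\R^d$, the main example being the cubic lattice $\LL_d$. The interactions $\J=(J_e:e\in E)$ are independent, equal to $+1$ with probability $\alpha\in(0,1)$ and to $-1$ otherwise. The initial spins are independent, with density $\gamma\in[0,1]$ of pluses. As in the work of Cerqueti and De Santis \cite{CDS}, any connected set of at most $k$ vertices may flip as a whole, and the temperature $T(t)$ vanishes quickly as $t\to\infty$. The choice $k=1$, $T\equiv0$ gives the zero-temperature Glauber dynamics. Zero-temperature dynamics with multiple flips appear also in \cite{NS}.

Gandolfi, Newman and Stein \cite{GNS} call a model of type $\F$ if every spin flips finitely many times, of type $\I$ if every spin flips infinitely many times, and of type $\M$ otherwise. We write $\rho_\F$ and $\rho_\I$ for the densities of the two kinds of spins. Both \cite{GNS}, for $k=1$, and \cite{CDS}, for general $k$, leave open the following question.
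\begin{itemize}
\item[\textbf{(Q)}] \emph{What is the type of the $\pm J$ model on $\LL_d$ when $d\ge3$?}
\end{itemize}

Let us first recall what is known for $k=1$ and $T\equiv0$. Nanda, Newman and Stein \cite{NNS} show that each spin makes finitely many flips which lower the energy. Continuous interactions therefore give type $\F$ (see also \cite{DN}). In \cite{GNS} the $\pm J$ model is shown to be of type $\I$ on $\LL_1$ and of type $\M$ on $\LL_2$. The difficult half of the latter result is $\rho_\F>0$, and its proof rests on the geometry of planar domain walls. For the ferromagnet we refer to \cite{NNS} on $\LL_2$, to \cite{FSS,Morris} when $\gamma$ is large, and to \cite{DL,DS} on planar and one-dimensional periodic graphs.

For general $k$, \cite[Theorem 2]{CDS} gives $\rho_\I>0$ on a class of graphs containing $\LL_d$, $d\ge2$, when the temperature is positive at all times. That paper also has criteria for $\rho_\F>0$, and it finds type $\M$ on graphs whose edges have been replaced by chains of cycles. To our knowledge, $\rho_\F>0$ has not been proved on $\LL_d$, $d\ge3$, for any value of $k$. The obstacle is that no finite pattern of spins is stable by itself. Any finite subset of $\Z^d$ has a vertex with at least half of its neighbours outside, and these neighbours can make it flip.

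Our main result, Theorem \ref{main}, is the following answer to \textbf{(Q)} for large $k$.
\begin{itemize}
\item[\textbf{(A)}] \emph{For every connected periodic graph $G$ with $d\ge2$ there is $k_0(G)$ such that the model is of type $\M$ for all $k\ge k_0(G)$, $\alpha\in(0,1)$ and $\gamma\in[0,1]$.}
\end{itemize}
No planarity, symmetry or parity of the degrees is assumed, and $T\equiv0$ is allowed. The rates of the multiple flips may be arbitrarily small compared with those of the single flips. In this range of $k$ and $d$, \textbf{(A)} confirms conjecture $(i)$ of \cite{CDS}, according to which the type depends only on $k$ and $G$. The constant $k_0(G)$ is large, and we do not settle \textbf{(Q)} for $k=1$.

The proof has three ingredients.
\begin{itemize}
\item[$(i)$] We take a ferromagnetic cube whose boundary edges have alternating signs. Sliding the spins near a face by one step has the same effect on the energy as reversing the spins on one side of that face. As a result, the cube can be made monochromatic at a cost much smaller than its surface area, without any knowledge of which spins lie outside.
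\item[$(ii)$] We choose the volume of the cube close to $3k/2$. Reversing its minority spins then involves fewer than $k$ vertices, while reversing the whole cube involves more than $k$. So the cube becomes almost monochromatic, and from then on it cannot change colour.
\item[$(iii)$] Every periodic graph carries a finite set of negative edges with two optimal states. We find it from a family of minimal cuts with irrational slope, and we place it at the centre of the cube.
\end{itemize}

In more detail, Section \ref{sec2} defines the model. Lemma \ref{eventual} there is the energy argument of \cite{NNS,GNS,CDS}, in the form that we need. Section \ref{secI} deals with $(iii)$. It uses the calibrations known from the theory of plane-like minimizers \cite{CdL,CGN}. Section \ref{secF} contains the main new estimate, Lemma \ref{reset}, which carries out $(i)$ and $(ii)$. A discrete version of the classical density estimate for minimal surfaces (see e.g.\ \cite{Maggi}) turns it into an exact statement, Theorem \ref{rigid}, from which Theorem \ref{main} follows.

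Corollary \ref{ground} is a static consequence: on all our graphs the ground states are exponentially many, and a positive density of edges is satisfied in all of them. For the degeneracy and rigidity of planar ground states see \cite{ARS,BMRU,LV}, and for a numerical study of rigid bonds in three dimensions see \cite{Roma}. The last section discusses what remains open.

\section{Definitions and first properties}\label{sec2}

\subsection{Graphs}

Following \cite{CDS}, a \emph{$d$-graph} is a graph $G=(V,E)$ with $V\subset\R^d$ which is invariant under the translations of $\Z^d$, has finite degrees, and has finitely many vertices in each bounded set. From now on $G$ is a connected $d$-graph and $d\ge2$. The letters $c,C$ denote positive constants that depend only on $G$ and may change from line to line.

For $A\subset V$, let $\partial A$ be the set of \emph{edges} with exactly one endpoint in $A$. For $x\in V$, let $[x]\in\Z^d$ be its integer part. We call the points of $\Z^d$ \emph{sites}. Each site is the integer part of the same number $n_0\ge1$ of vertices. We identify a set of sites $Z$ with the set of vertices $\{x:[x]\in Z\}$. An edge is \emph{inside} a set if both its endpoints belong to it, and \emph{meets} the set if at least one does. We use the supremum norm $|\cdot|$ and put $B(z,t)=\{z'\in\Z^d:|z'-z|\le t\}$.

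Since $G$ is periodic and connected, we can fix integers $r>b\ge1$ such that
\begin{itemize}
\item $|[x]-[y]|\le b$ for every edge $\{x,y\}$;
\item for every site $z$, any two vertices of $B(z,b+1)$ are joined by a path inside $B(z,r)$.
\end{itemize}

Let $\sigma\in\{-1,+1\}^V$. A site $z$ is \emph{good with sign $\omega$} if $\sigma=\omega$ on $B(z,b+1)$. It is \emph{bad} if $\sigma$ is not constant there. By the choice of $r$,
\begin{equation}\label{bad}
\text{if $z$ is bad, then some edge inside $B(z,r)$ joins two opposite spins.}
\end{equation}
A given edge arises in this way from at most $C$ sites. The next lemma transfers two standard inequalities from $\Z^d$ to $G$.

\begin{lemma}\label{geo}
\begin{itemize}
\item[(a)] For every finite $A\subset V$ one has $|\partial A|\ge c|A|^{1-1/d}$.
\item[(b)] Let $P\subset\Z^d$ be a cube of side $m$ and dimension $n\in\{d-1,d\}$, containing $\beta$ bad sites. There is a sign $\omega_P$ such that all but at most $Cm\beta$ sites of $P$ are good with sign $\omega_P$.
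\end{itemize}
\end{lemma}

\begin{proof}
(a) The set $Z=\{[x]:x\in A\}$ has at least $|A|/n_0$ sites. By the Loomis--Whitney inequality, one of its coordinate projections has at least $(|A|/n_0)^{1-1/d}$ points. At least that many sites of $Z$ have a nearest neighbour outside $Z$. They are bad for the configuration which equals $-1$ exactly on $A$, so \eqref{bad} applies.

(b) Fix a vertex $o$ with $[o]=0$ and let $P^\pm=\{z\in P:\sigma_{o+z}=\pm1\}$. Join each site of $P^+$ to each site of $P^-$ by the lattice path that adjusts the coordinates in order. Each such path contains a bad site, and each site lies on at most $nm^{n+1}$ paths. Counting sites, we get $|P^+||P^-|\le nm^{n+1}\beta$. Hence the smaller of $P^+,P^-$ has at most $2nm\beta$ sites. Take for $\omega_P$ the sign of the larger one.
\end{proof}

\subsection{Hamiltonian}

The formal Hamiltonian is $-\sum_{e=\{x,y\}}J_e\sigma_x\sigma_y$. An edge $e=\{x,y\}$ is \emph{satisfied} if $J_e\sigma_x\sigma_y=+1$, and \emph{unsatisfied} otherwise. Flipping a finite set $A\subset V$ changes the energy by
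\[
\Delta_A(\sigma)=2\sum_{e=\{x,y\}\in\partial A}J_e\sigma_x\sigma_y,
\]
which is twice the change in the number of unsatisfied edges. Observe that $\Delta_A$ is the sum of the increments of the connected components of $A$.

\begin{definition}
Let $\Lambda\subset V$ and $\kappa>0$. A configuration $\sigma$ is \emph{$\kappa$-minimal in $\Lambda$} if $\Delta_A(\sigma)\ge0$ for every $A\subset\Lambda$ with $|A|\le\kappa$.
\end{definition}

By the observation above, it suffices to check this condition on connected sets.

\subsection{Dynamics}

Let $\A_k$ be the family of nonempty connected sets of at most $k$ vertices. Each $A\in\A_k$ has an independent Poisson clock of rate $\lambda_A>0$, where $\lambda_{A+z}=\lambda_A$ for $z\in\Z^d$. If this clock rings at time $t$ and the configuration is $\sigma$, then $A$ flips with probability
\[
c_A(t,\sigma)=\frac{1}{1+e^{2\Delta_A(\sigma)/T(t)}}.
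\]
When $T(t)=0$, this means $1$, $1/2$ or $0$ according as $\Delta_A(\sigma)$ is negative, zero or positive. The process $(\sigma(t):t\ge0)$ is given by the usual graphical construction \cite{Liggett}. With $\J$ and $\sigma(0)$ independent and distributed as in the Introduction, we call it the \emph{$(k,\alpha,\gamma;T)$-model}. In \cite{CDS} all the rates $\lambda_A$ equal $1$.

Our only assumption on the measurable profile $T:[0,\infty)\to[0,\infty)$ is the following.
\begin{itemize}
\item[\textbf{(T)}] \emph{For every $A\in\A_k$, the expected number of flips of $A$ which raise the energy is finite.}
\end{itemize}
This is the property of fast decreasing profiles used in \cite[Lemmas 1 and 5]{CDS}. A positive increment is at least $2$, so \textbf{(T)} holds whenever $\int_0^\infty e^{-4/T(t)}dt<\infty$. In particular it holds if $T\equiv0$, or if $\limsup_{t\to\infty}T(t)\ln t<4$.

By the ergodic theorem, the density of the spins which flip finitely many times is almost surely
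\[
\rho_\F=\frac1{n_0}\sum_{x:[x]=0}\PP(\text{$\sigma_x$ flips finitely many times}),
\]
and $\rho_\I=1-\rho_\F$. Type $\M$ means that both densities are positive.

\begin{lemma}\label{eventual}
Assume \textbf{(T)} and let $\Lambda\subset V$ be finite. Almost surely, $\sigma(t)$ is $k$-minimal in $\Lambda$ for all large $t$.
\end{lemma}

\begin{proof}
Choose one representative in each $\Z^d$-orbit of $E$ and of $\A_k$. This gives finite families $E^0$ and $\A_k^0$. Let $h(t)$ be the expected number of unsatisfied edges of $E^0$ at time $t$. The law of $(\J,\sigma(t))$ is translation invariant. Hence the sum over the pairs $(e,A)$ with $e\in E^0\cap\partial A$, which arises from the generator, can be rewritten as a sum over the pairs with $A\in\A_k^0$ and $e\in\partial A$. We obtain
\[
h(t)-h(0)=\frac12\sum_{A\in\A_k^0}\lambda_A\int_0^t\EE\big[c_A(s,\sigma(s))\,\Delta_A(\sigma(s))\big]\,ds .
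\]
The left side is bounded in $t$. By \textbf{(T)}, so is the contribution of the positive increments. Since $c_A\Delta_A\le-1$ when $\Delta_A<0$, it follows that
\begin{equation}\label{finite}
\int_0^\infty\PP\big(\Delta_A(\sigma(s))<0\big)\,ds<\infty\qquad\text{for every }A\in\A_k .
\end{equation}

Only finitely many clocks can change $\Delta_A$. The expected number of their rings which occur while $\Delta_A<0$ is a constant multiple of the integral in \eqref{finite}. Thus $\{s:\Delta_A(\sigma(s))<0\}$ is almost surely a finite union of intervals of finite total length, and so it is bounded. Finally, $\Lambda$ contains finitely many sets of $\A_k$.
\end{proof}

\section{Conditions for $\rho_\I>0$}\label{secI}

We first show that on any $d$-graph one can make finitely many edges negative so that the plus configuration stays optimal, but is no longer the only optimal one.

\begin{lemma}\label{tie}
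There are a finite nonempty set $D\subset V$ and a set $S\subset\partial D$ such that $|S|=|\partial D|/2$ and
\begin{equation}\label{half}
|S\cap\partial A|\le|\partial A|/2\qquad\text{for every finite }A\subset V .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta\in\R^d$ with rationally independent coordinates. Consider the functions $u:V\to\R$ such that $u(x+z)=u(x)+\theta\cdot z$ for all $x\in V$ and $z\in\Z^d$. They form an affine space of dimension $n_0$. Let $(x_i,y_i)$ be oriented representatives of the orbits of edges. The function
\[
u\longmapsto\sum_i|u(y_i)-u(x_i)|
\]
is convex, piecewise linear and nonnegative, so it has a minimizer $u$. At this minimizer $0$ is a subgradient. That is, there are $\varphi_i\in[-1,1]$, equal to the sign of $u(y_i)-u(x_i)$ whenever this difference is not zero, such that
\[
\sum_i\varphi_i\,\big(w(y_i)-w(x_i)\big)=0\qquad\text{for every periodic }w:V\to\R .
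\]
Extend $\varphi(x_i,y_i)=\varphi_i$ to a periodic antisymmetric function on the oriented edges. Taking for $w$ the indicator of the orbit of a vertex $x$ gives $\sum_{y}\varphi(x,y)=0$. So $\varphi$ is a divergence-free flow with $|\varphi|\le1$, and $\varphi(x,y)=1$ on every edge with $u(x)<u(y)$.

Let $a$ be a value of $u$, and define
\[
D=\{u=a\},\qquad H=\{u\ge a\},\qquad S=\partial D\cap\partial H .
\]
By the choice of $\theta$, the set $D$ has at most one vertex in each orbit, so it is finite. Every edge of $S$ carries a unit flow into $D$, and every other edge of $\partial D$ carries a unit flow out of $D$. Therefore $|S|=|\partial D|/2$.

Now let $A$ be finite, let $F$ be the set of edges meeting $A$, and let $H'=H\triangle A$. Since $\varphi$ is divergence-free and $\mathbf 1_{H'}-\mathbf 1_H$ vanishes outside $A$,
\[
|F\cap\partial H|=\sum_{\{x,y\}\in F}\varphi(x,y)\big(\mathbf 1_H(y)-\mathbf 1_H(x)\big)
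=\sum_{\{x,y\}\in F}\varphi(x,y)\big(\mathbf 1_{H'}(y)-\mathbf 1_{H'}(x)\big)\le|F\cap\partial H'| .
\]
As $\partial H'=\partial H\triangle\partial A$, this says that $|\partial A\cap\partial H|\le|\partial A\setminus\partial H|$. Since $S\subset\partial H$, we get \eqref{half}.
\end{proof}

We fix such a pair once and for all, and call any of its translates $(D,S)$ a \emph{defect}.

\begin{lemma}\label{indiff}
Let $(D,S)$ be a defect and let $I\supset D$ be a finite set of vertices. Suppose that the negative edges meeting $I$ are exactly those of $S$. Let $\sigma$ be $|I|$-minimal in $I$, and equal to a constant $\omega$ on the vertices outside $I$ which are adjacent to $I$. Then $\Delta_A(\sigma)=0$ for some nonempty connected $A\subset I$.
\end{lemma}

\begin{proof}
Let $A_0=\{x\in I:\sigma_x\ne\omega\}$. The unsatisfied edges meeting $I$ are those of $S\triangle\partial A_0$. By \eqref{half},
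\begin{equation}\label{A0}
\Delta_{A_0}(\sigma)=2\big(|S|-|S\triangle\partial A_0|\big)\le0 .
\end{equation}
If $A_0$ is empty, then $\Delta_D(\sigma)=2(|\partial D|-2|S|)=0$. In either case, some nonempty subset of $I$ has a nonpositive increment. The increments of its components are nonnegative by minimality, so they all vanish.
\end{proof}

\begin{example}\label{cubic}
On $\LL_d$ the construction gives $D=\{0\}$, and $S$ consists of one edge at the origin on each coordinate axis. In the setting of Lemma \ref{indiff}, minimality and \eqref{A0} give $|S\triangle\partial A_0|=d$. Each axis contains an odd number of edges of this set, so $\partial A_0$ is contained in the axes. Every vertex other than $0$ lies on a lattice line which is not an axis, and $A_0$ is finite. Hence $A_0\subset\{0\}$, and $\Delta_{\{0\}}(\sigma)=0$.
\end{example}

The following criterion is in the spirit of \cite[Theorem 3]{CDS}. Its second hypothesis will be verified in the next section.

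\begin{theorem}\label{blink}
Consider a $(k,\alpha,\gamma;T)$-model satisfying \textbf{(T)}. Let $(D,S)$ be a defect and let $I\supset D$ have at most $k$ vertices. Some spin of $I$ flips infinitely many times, almost surely on the event that
\begin{itemize}
\item[(i)] the negative edges meeting $I$ are exactly those of $S$;
\item[(ii)] for every large $t$, the vertices outside $I$ which are adjacent to $I$ all have the same spin.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemmas \ref{eventual} and \ref{indiff}, at every large time some $A\in\A_k$ with $A\subset I$ has increment zero. The total rate of the flips in $I$ is then at least $\frac12\min_A\lambda_A>0$. By L\'evy's form of the Borel--Cantelli lemma, a counting process almost surely has infinitely many jumps on the event that its compensator diverges.
\end{proof}

\section{Conditions for $\rho_\F>0$}\label{secF}

In this section $\ell$ is an integer, taken large enough in terms of $G$ only. For an integer $s\le\ell/2$, possibly negative, let
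\[
Q_s=\{s,\dots,\ell+1-s\}^d,\qquad \Sigma_s=Q_s\setminus Q_{s+1}.
\]
The cube $Q=Q_1=\{1,\dots,\ell\}^d$ has $N=n_0\ell^d$ vertices, and $\Lambda=Q_{1-\ell}$ is the concentric cube of side $3\ell$. Put $z_0=(\lfloor\ell/2\rfloor,\dots,\lfloor\ell/2\rfloor)$ and
\[
I=\{z:|z-z_0|<\ell/8\},\qquad R=\{z:\ell/8\le|z-z_0|\le\ell/4\}.
\]
Let $(D,S)$ be the translate by $z_0$ of the pair fixed after Lemma \ref{tie}. It lies within distance $C$ of $z_0$. For large $\ell$ we have $D\subset I$, the set $I$ has at most $2N/3$ vertices, and every edge leaving $I$ ends in $R$.

\begin{definition}\label{screen}
The interactions $\J$ are \emph{$\ell$-screening} if, for every edge $e$ meeting $\Lambda$,
\[
J_e=\begin{cases}
(-1)^{[x]_1+\dots+[x]_d}&\text{if $e=\{x,y\}$ with $x\in Q$ and $y\notin Q$;}\\
-1&\text{if }e\in S;\\
+1&\text{otherwise.}
\end{cases}
\]
\end{definition}

In the next two lemmas, $\J$ is $\ell$-screening and $\sigma$ is $(2N/3)$-minimal in $\Lambda$.

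\begin{lemma}\label{apriori}
At most $C\ell^{d-1}$ unsatisfied edges meet $\Lambda$.
\end{lemma}

\begin{proof}
Divide $\Lambda$ into $6^d$ boxes with sides at most $\lceil\ell/2\rceil$. Each box has at most $2N/3$ vertices. If we set all its spins to $+1$, an edge meeting the box can be unsatisfied only if it is negative or leaves the box. There are at most $C\ell^{d-1}$ such edges. By minimality, the same bound holds for the unsatisfied edges of $\sigma$ meeting the box.
\end{proof}

The next lemma shows that almost none of this energy lies in the bulk of $Q$. Let $\omega$ be the majority spin of $\sigma$ on $Q$, chosen arbitrarily in case of a tie, and let
\[
\eps=(\ln\ell)^{-1/2}.
\]

\begin{lemma}\label{reset}
At most $C\eps\ell^d$ vertices of $Q$ have spin $-\omega$.
\end{lemma}

\begin{proof}
We compare $\sigma$ with a configuration $\sigma'$ which equals $\omega$ in the bulk of $Q$. Good and bad sites always refer to $\sigma$.

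\smallskip
\emph{Step 1: choice of two shells.} For $\ell^{1/4}\le s\le\ell^{1/2}$, let $\beta_s$ be the number of bad sites in $\Sigma_s\cup\Sigma_{-s}$. If $z$ is in one of these shells, then all the edges inside $B(z,r)$ are positive and meet $\Lambda$. So \eqref{bad} and Lemma \ref{apriori} give $\sum_s\beta_s\le C\ell^{d-1}$. On the other hand $\sum_s1/s\ge c\ln\ell$. We can therefore fix $s$ in this range with $s\beta_s\le C\eps^2\ell^{d-1}$. Setting $m=s\lceil1/\eps\rceil$, we have
\begin{equation}\label{scales}
m\beta_s\le C\eps\ell^{d-1},\qquad s\le\eps m,\qquad m\le\eps\ell .
\end{equation}

\smallskip
\emph{Step 2: definition of $\sigma'$.} Consider one of the $2d$ faces of $Q$, orthogonal to the $i$-th direction. The \emph{level} of a site $z$ is $z_i$ for the lower face and $\ell+1-z_i$ for the upper face. The \emph{projection} of $z$ consists of its other $d-1$ coordinates. A vertex has the level and projection of its site. Since $d\ge2$, we can choose a unit coordinate vector $\tau$ parallel to the face.

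Place in $\{s,\dots,\ell+1-s\}^{d-1}$ disjoint cubes $P$ of side $m$ which cover all but $Cm\ell^{d-2}$ of its points. Among the sites with projection in $P$, those with level strictly between $-s$ and $s$ form the \emph{column} $K_P$. Those with level $s$ form its \emph{inner cap}, and those with level $-s$ its \emph{outer cap}. The caps lie in $\Sigma_s$ and $\Sigma_{-s}$ respectively.

Do this for every face. A site of a column has exactly one coordinate outside $\{s,\dots,\ell+1-s\}$, and that coordinate determines the face. So the columns are disjoint from each other and from $Q_s$. There are at most $2d(\ell/m)^{d-1}$ of them, and a site belongs to at most $d$ caps.

Let $\omega_P$ be the sign given by Lemma \ref{geo}(b) for the inner cap of $K_P$. We say that $K_P$ is \emph{reversed} if $\omega_P=-\omega$. Define
\[
\sigma'_x=\begin{cases}
\omega&\text{if }x\in Q_s;\\
-\sigma_{x+\tau}&\text{if $x$ is in a reversed column and $x\in Q$;}\\
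\sigma_{x+\tau}&\text{if $x$ is in a reversed column and $x\notin Q$;}\\
\sigma_x&\text{otherwise,}
\end{cases}
\]
where $\tau$ is the vector chosen for the face of the column.

The configurations $\sigma$ and $\sigma'$ differ on at most $N/2$ vertices of $Q_s$, because $\omega$ is the majority spin. The columns lie in $\Lambda$ and contain at most $Cs\ell^{d-1}\le N/6$ vertices. By minimality,
\begin{equation}\label{compare}
\text{passing from $\sigma$ to $\sigma'$ does not decrease the number of unsatisfied edges.}
\end{equation}

\smallskip
\emph{Step 3: the energy of $\sigma'$.} Only the edges meeting $Q_s$ or a column can change their status. Each of them falls into one of the five cases below. Let $U$ be the number of edges inside $Q_s$ which are unsatisfied for $\sigma$.

(1) \emph{Edges inside $Q_s$.} For $\sigma'$, only those of $S$ are unsatisfied. The number of unsatisfied edges changes by $|S|-U$.

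(2) \emph{Edges inside a column $K_P$.} Nothing changes unless $K_P$ is reversed. In that case we claim that, for $e=\{x,y\}$,
\begin{equation}\label{slide}
J_e\,\sigma'_x\sigma'_y=J_{e+\tau}\,\sigma_{x+\tau}\sigma_{y+\tau}.
\end{equation}
Indeed, a vertex $x$ of the column is in $Q$ if and only if $x+\tau$ is. If $x$ and $y$ are both in $Q$ or both outside, then $J_e=J_{e+\tau}=1$ and $\sigma'_x\sigma'_y=\sigma_{x+\tau}\sigma_{y+\tau}$. Otherwise $J_e=-J_{e+\tau}$ by Definition \ref{screen}, and $\sigma'_x\sigma'_y=-\sigma_{x+\tau}\sigma_{y+\tau}$. This proves \eqref{slide}.

Hence $\sigma'$ has as many unsatisfied edges inside $K_P$ as $\sigma$ has inside $K_P+\tau$. Since $(K_P+\tau)\setminus K_P$ has at most $2sm^{d-2}$ sites, the increase is at most $Csm^{d-2}$. Over all columns it is at most $C(s/m)\ell^{d-1}$.

(3) \emph{Edges from $Q_s$ to a vertex which is neither in $Q_s$ nor in a column.} The site of that vertex lies in $Q_{s-b}\setminus Q_s$. Either two of its coordinates are outside $\{s,\dots,\ell+1-s\}$, or only one is and its projection is not covered by the cubes $P$. So there are at most $Cm\ell^{d-2}$ such edges.

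(4) \emph{Edges from a column $K_P$ to a vertex whose projection is not in $P$.} There are at most $Csm^{d-2}$ of them for each column, and at most $C(s/m)\ell^{d-1}$ in all.

(5) \emph{Edges $\{x,y\}$ with $x\in K_P$, $y\notin K_P$ and the projection of $y$ in $P$.} These edges are positive. Suppose first that the level of $y$ is at least $s$. Then $y\in Q_s$ and $x\in Q$. Let $z$ be the site of the inner cap with the same projection as $x$. Both $x$ and $x+\tau$ belong to $B(z,b+1)$. If $z$ is good with sign $\omega_P$, then $\sigma_x=\sigma_{x+\tau}=\omega_P$. Whether or not the column is reversed, this gives $\sigma'_x=\omega=\sigma'_y$, so the edge is satisfied for $\sigma'$.

Suppose now that the level of $y$ is at most $-s$. Then $\sigma'_y=\sigma_y$ and $x\notin Q$. Let $z$ be the site of the outer cap with the same projection as $x$. The vertices $x$, $x+\tau$ and $y$ belong to $B(z,b+1)$. If $z$ is good, they have the same spin, and the edge is again satisfied for $\sigma'$.

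Each site $z$ is associated with at most $C$ edges. By Lemma \ref{geo}(b), summed over the inner caps, at most $Cm\beta_s$ edges of case (5) are unsatisfied for $\sigma'$.

\smallskip
\emph{Step 4: conclusion.} By \eqref{scales}, cases (2)--(5) increase the number of unsatisfied edges by at most $C\eps\ell^{d-1}$. Also $|S|\le\eps\ell^{d-1}$ for large $\ell$, since $d\ge2$. Thus \eqref{compare} yields
\[
U\le C\eps\ell^{d-1}.
\]
An edge inside $Q_s$ which joins opposite spins of $\sigma$ is either unsatisfied or in $S$. By \eqref{bad}, the cube $Q_{s+r}$ has at most $C\eps\ell^{d-1}$ bad sites. By Lemma \ref{geo}(b), all but $C\eps\ell^d$ of its vertices have the same spin. The set $Q\setminus Q_{s+r}$ has at most $C\ell^{d-1/2}\le C\eps\ell^d$ vertices. So all but $C\eps\ell^d$ vertices of $Q$ have the same spin, and for large $\ell$ this must be the majority spin $\omega$.
\end{proof}

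We now pass from an approximate statement to an exact one.

\begin{theorem}\label{rigid}
There is $\ell_0=\ell_0(G)$ with the following property. Let $\ell\ge\ell_0$, let $\J$ be $\ell$-screening, and let $\sigma$ be $(2N/3)$-minimal in $\Lambda$. Then there is a sign $\omega$ such that
\begin{itemize}
\item[(a)] at least $9N/10$ vertices of $Q$ have spin $\omega$;
\item[(b)] every vertex of $R$ has spin $\omega$.
\end{itemize}
\end{theorem}

\begin{proof}
Item (a) follows from Lemma \ref{reset}. For (b), suppose that some vertex $x\in R$ has spin $-\omega$. For $j\ge0$, let $A_j$ be the set of vertices of $B([x],jb)$ with spin $-\omega$, and put $v_j=|A_j|\ge1$.

Let $(j+1)b\le\ell/10$. Then $A_{j+1}\subset Q$, all the edges meeting $A_j$ are positive, and $v_j\le2N/3$. Since $\Delta_{A_j}(\sigma)\ge0$, at least half of the edges of $\partial A_j$ are satisfied. Each of these ends in $A_{j+1}\setminus A_j$. The degrees are bounded, so Lemma \ref{geo}(a) gives
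\[
v_{j+1}-v_j\ge c|\partial A_j|\ge c\,v_j^{1-1/d}.
\]
As $v_j\ge1$, it follows that $v_{j+1}^{1/d}\ge v_j^{1/d}+c$. Iterating, we find at least $c\ell^d$ vertices of $Q$ with spin $-\omega$. For large $\ell$ this contradicts Lemma \ref{reset}.
\end{proof}

We can now identify the type of the model.

\begin{theorem}\label{main}
Let $G$ be a connected $d$-graph with $d\ge2$. There is $k_0=k_0(G)$ such that every $(k,\alpha,\gamma;T)$-model on $G$ with $k\ge k_0$, $\alpha\in(0,1)$, $\gamma\in[0,1]$ and satisfying \textbf{(T)} is of type $\M$. More precisely,
\[
\min\{\rho_\F,\rho_\I\}\ge\big(\min\{\alpha,1-\alpha\}\big)^{Ck}.
\]
\end{theorem}

\begin{proof}
Since $(\ell+1)^d/\ell^d\to1$, for every large $k$ there is $\ell\ge\ell_0$ such that
\[
\tfrac23N\le k\le\tfrac34N .
\]
At most $Ck$ edges meet $\Lambda$. So $\J$ is $\ell$-screening with probability $p\ge(\min\{\alpha,1-\alpha\})^{Ck}$. We work on this event.

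By Lemma \ref{eventual}, there is almost surely a time $t_0$ after which $\sigma(t)$ is $k$-minimal in $\Lambda$. For $t\ge t_0$, let $\omega(t)$ be the sign given by Theorem \ref{rigid}. The restriction of $\sigma(t)$ to $Q$ changes only at isolated times, and by at most $k$ spins each time. Two configurations which satisfy Theorem \ref{rigid}(a) with opposite signs differ on at least $4N/5>k$ vertices of $Q$. Hence $\omega(t)$ is constant. By Theorem \ref{rigid}(b), no spin of $R$ flips after $t_0$. Since $R$ contains a vertex of every orbit, $\rho_\F\ge p$.

The set $I$ has at most $k$ vertices, and its outer neighbours lie in $R$. By Theorem \ref{blink}, some spin of $I$ flips infinitely many times. Since $I$ is a union of sites, the expected number of such spins is at most $k\rho_\I$. Therefore $\rho_\I\ge p/k$, and the factor $1/k$ is absorbed by increasing $C$.
\end{proof}

\begin{rem}
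The proof shows that finitely many interactions suffice to decide that a given spin fixates. For $k=1$, the authors of \cite{GNS} suspected that the type of a site cannot be read from local data. The hypothesis $d\ge2$ cannot be dropped from Theorem \ref{rigid}. On $\LL_1$, for any $\J$, a configuration with a single unsatisfied edge is $\kappa$-minimal for all $\kappa$, wherever that edge is placed.
\end{rem}

Theorem \ref{rigid} applies in particular to ground states. By a ground state of a finite box we mean a minimizer of the energy in the box, with free boundary conditions or with arbitrary fixed spins outside.

\begin{corollary}\label{ground}
Let $G$ be a connected $d$-graph with $d\ge2$, and let $\alpha\in(0,1)$. There is $\delta>0$ such that almost surely, for all large $n$:
\begin{itemize}
\item[(a)] for every boundary condition, $B(0,n)$ has at least $2^{\delta n^d}$ ground states;
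\item[(b)] at least $\delta n^d$ edges are satisfied in all the ground states of $B(0,n)$, for all boundary conditions.
\end{itemize}
\end{corollary}

\begin{proof}
Take $\ell=\ell_0$ and translate $\Lambda$ by the vectors of $(3\ell+2b)\Z^d$. The translates carry the pattern of Definition \ref{screen} independently, each with the same positive probability. By the law of large numbers, for some $\delta>0$ and all large $n$, at least $\delta n^d$ translates inside $B(0,n-b)$ carry it.

Every ground state satisfies the hypothesis of Theorem \ref{rigid} in each of these translates. So the edges inside the corresponding copies of $R$ are satisfied, which proves (b). By Lemma \ref{indiff}, each corresponding copy of $I$ contains a nonempty set with increment zero. No edge joins two of these sets. Flipping any subfamily of them therefore gives a ground state, which proves (a).
\end{proof}

\begin{example}
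Let $G=\LL_d$ with $d\ge2$, and let $k=1$ and $T\equiv0$. Instead of independent spins, start from a ground state, that is, a configuration with $\Delta_A\ge0$ for all finite $A$. A flip with increment zero preserves this property. On any finite set, $\sigma(t)$ is the outcome of finitely many flips of the graphical construction. So $\sigma(t)$ is a ground state at all times. In every copy of the $\ell_0$-screening pattern, Theorem \ref{rigid} shows that the spins of $R$ never flip. By Example \ref{cubic}, the central spin flips at a constant rate. Thus, from any ground state, the single-spin dynamics has a positive lower density of spins of each kind.
\end{example}

\section{Conclusions}

For large flipping sets, the type of the $\pm J$ model is $\M$ on every connected periodic graph of dimension at least two. It does not depend on the degrees, on the densities $\alpha$ and $\gamma$, on the rates of the clocks, or on the cooling schedule within \textbf{(T)}. For single flips, in contrast, the graph matters: $\LL_2$ is of type $\M$ \cite{GNS}, while the hexagonal lattice is of type $\F$ \cite{NNS}.

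Three problems are left open.
\begin{itemize}
\item[$(i)$] Question \textbf{(Q)} for $k<k_0$, and above all for $k=1$. Our argument needs the surface-order bound of Lemma \ref{apriori}. This fails for $1$-minimal configurations: a ferromagnetic region of $\LL_3$ can hold a periodic array of straight tubes of cross-section $2\times2$.
\item[$(ii)$] Conjecture $(ii)$ of \cite{CDS} states that the type is nondecreasing in $k$ for the order $\F<\M<\I$. By Theorem \ref{main}, its validity for the $\pm J$ model on $\LL_d$ would give $\rho_\F>0$ for every $k\ge1$.
\item[$(iii)$] The type of the ferromagnet on $\LL_d$, with $d\ge3$ and $\gamma=1/2$. The screening pattern uses interactions of both signs and gives no information on this case.
\end{itemize}

\end{document}
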